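\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\conv}{conv}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}

\title{H\"older Statistical Stability of Mostly Contracting Maps in the $C^1$ Topology}
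\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider partially hyperbolic maps with mostly contracting central direction, possibly non-invertible and with critical points. We prove that, as long as their number does not drop, the physical measures and their basins are H\"older continuous at every such map with respect to the $C^1$ distance. No bound on the distortion of the perturbed map is required. For a $C^2$ map, a perturbation of size $\e$ moves the physical measures by $O(\e^{1/2}+\e^\beta)$, for every $\beta$ below a critical exponent $\beta_*>0$ of the central derivative. Examples show that neither $1/2$ nor $\beta_*$ can be improved. We also estimate what happens when the number does drop, and obtain the same rate for stochastic stability.
\end{abstract}

\section{Introduction}

Let $f$ be a map of a closed manifold with a trapping region $U$. A probability measure $\mu$ is \emph{physical} when its \emph{basin}
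\[
\B_f(\mu)=\Big\{x\in U:\ \frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}\to\mu \text{ weakly}\Big\}
\]
has positive volume. Suppose that almost every orbit is described by one of finitely many physical measures. There are three natural questions about a perturbation of $f$.
\begin{description}
\item[Number] How many physical measures can the perturbed map have?
\item[Measures] How far are they from those of $f$?
\item[Basins] What volume of initial conditions passes from one basin to another?
\end{description}

We study these questions for the mostly contracting systems of Bonatti and Viana \cite{BV}. The main theorem of Andersson \cite[Theorem B]{A} says that, among $C^2$ local diffeomorphisms with the $C^2$ topology, these systems form an open set, the number of physical measures is upper semi-continuous, and the measures vary continuously wherever their number is constant. More is known for diffeomorphisms. Dolgopyat, Viana and Yang \cite{DVY} described the bifurcations by means of skeletons and proved that the basins are continuous in their absence. Yang \cite{Y} showed that the class is $C^1$ open and that Gibbs $u$-states are upper semi-continuous in the $C^1$ topology; see \cite{CYZ,HYY,MC} for further developments. These continuity results give no rate. Dolgopyat \cite{D} obtained H\"older dependence under smooth perturbations for a class of three-dimensional, dynamically coherent diffeomorphisms with a unique physical measure. Zhang \cite{Z} showed that the exponent can be arbitrarily small in that class.

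Here we give a quantitative form of Andersson's theorem, in the $C^1$ topology and in every dimension. We prove the following.
\begin{itemize}
\item The mostly contracting property is $C^1$ open, and the number of physical measures is $C^1$ upper semi-continuous, also for non-invertible maps with critical points.
\item If the number is preserved, a perturbation of $C^1$ size $\e$ moves the physical measures by $O(\e^{1/2}+\e^\beta)$, for $\beta$ in an explicit range. The basins move by at most a power of $\e$.
\item If the number drops, similar estimates hold for disjoint groups of the old physical measures.
\item Both terms of the bound $\e^{1/2}+\e^\beta$ are needed.
\item The same bound holds for time-dependent and random perturbations that are only of class $C^1$.
\end{itemize}

The difficulty is that a $C^1$ neighbourhood carries no uniform distortion bound. We therefore prove a spectral gap for the unperturbed map only. After each step of the perturbed dynamics we replace the measure by a slightly larger regular one. This multiplies the mass by $1+O(\e)$, so it does not allow us to follow averages for a long time, but it does allow us to follow exponential moments. Optimising the moment produces the square root.

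A square root of similar origin appears in the inequalities of effective intrinsic ergodicity \cite{Ka,RS}. For uniformly expanding maps, such inequalities can be combined with structural stability to estimate $C^1$ perturbations. Structural stability is not available in our setting. Other borrowed ideas are credited where they are used.

\section{Preliminary notions and statement of results}

Throughout, $M$ is a closed Riemannian manifold with volume $m$, and $U\subset M$ is a non-empty open set with $f(\overline U)\subset U$. The class $C^{1+\alpha}$ is considered for $0<\alpha\le1$, where $\alpha=1$ means that the derivative is Lipschitz, and $C^{1+}$ is the union of these classes. We write $\mu(\varphi)=\int\varphi\,d\mu$ and $\|\varphi\|_{\Lip}=\|\varphi\|_\infty+\Lip\varphi$. Probability measures are compared in the Wasserstein distance
\[
W(\mu,\nu)=\sup\{\mu(\varphi)-\nu(\varphi):\ \Lip\varphi\le1\}.
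\]

\subsection{Partial hyperbolicity}

Let $f:M\to M$ be $C^1$. Suppose that $E^c\subset T_{\overline U}M$ is a continuous subbundle, of dimension $c\ge1$ and codimension $u\ge1$, with $Df(E^c)\subset E^c$. In the splitting $(E^c)^\perp\oplus E^c$ write
\[
Df^n=\begin{pmatrix}A_n&0\\ B_n&D^cf^n\end{pmatrix}.
\]
We call $f$ \emph{partially hyperbolic} if $A_n$ is invertible and there are $C>0$ and $\tau<1$ such that
\begin{equation}\label{ph}
\|A_n(x)^{-1}\|\max\{1,\|D^cf^n(x)\|\}\le C\tau^n\qquad(x\in\overline U,\ n\ge0).
\end{equation}
This includes the maps of \cite{A}, and it allows $D^cf$ to be singular. By the usual cone argument, which recovers $E^c$ by taking preimages, the condition is $C^1$ open and $E^c$ depends continuously on the map.

A $u$-plane transverse to $E^c$ is the graph of a linear map $P:(E^c)^\perp\to E^c$, and we call $\|P\|$ its \emph{slope}. Its image under $Df^n$ is the graph of
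\begin{equation}\label{slope}
B_nA_n^{-1}+D^cf^n\,P\,A_n^{-1}.
\end{equation}
Let $\DD(R)$ be the closed ball of radius $R$ about the origin of $\R^u$. A \emph{disc} is a $C^1$ immersion $\Theta:\DD(2)\to U$ transverse to $E^c$. We identify it with its image when convenient.

\subsection{Mostly contracting maps and their critical exponent}

Put $\lambda^c_+(x)=\limsup_n\frac1n\log\|D^cf^n(x)\|\in[-\infty,\infty)$.

\begin{defn}
A partially hyperbolic $C^{1+\alpha}$ map is mostly contracting if $\lambda_+^c<0$ on a subset of positive Lebesgue measure of every $C^{1+\alpha}$ disc. These maps form the set $MC^\alpha$, and $MC=\bigcup_\alpha MC^\alpha$.
\end{defn}

The rate of statistical stability depends on how many moments of the central derivative decay. Let $\mathcal D_L$ be the set of discs $\Theta$ of $C^{1+\alpha}$ norm at most $L$ such that $\operatorname{dist}(D\Theta\,v,E^c)\ge|v|/L$ for all tangent vectors $v$.

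\begin{defn}\label{critical}
The critical exponent $\beta_*(f)\in[0,\infty]$ is the supremum of the numbers $\beta>0$ with the following property. There are $n_0\ge1$, $\theta_0<1$ and a positive continuous function $a_0\ge\|D^cf^{n_0}\|$ on $\overline U$ such that, for every $L$ and some $C_L$,
\[
\sup_{\Theta\in\mathcal D_L}\int_{\DD(1)}\prod_{j=0}^{n-1}a_0\big(f^{jn_0}(\Theta(v))\big)^\beta\,dv\le C_L\theta_0^n\qquad(n\ge1).
\]
\end{defn}

By H\"older's inequality, every $\beta\in(0,\beta_*)$ has this property. If $E^c$ is uniformly contracted, then $\beta_*=\infty$. Replacing $n_0$ by a large multiple shows that $\beta_*$ does not depend on the metric.

\begin{thmA}
Let $f\in MC^\alpha$. Then $\beta_*(f)>0$. There are finitely many physical measures, their supports are pairwise disjoint, and their basins cover almost all of $U$.
\end{thmA}

Finitude and the covering property are due to \cite{BV} for diffeomorphisms and to \cite{A} for $C^2$ local diffeomorphisms. For diffeomorphisms, disjointness of the supports is proved in \cite{VY}. We need these facts in the present generality, and they come out of the spectral analysis.

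\subsection{Robustness and statistical stability}

Our main result is the following.

\begin{thmB}
Let $f\in MC^\alpha$ have physical measures $\mu_1,\dots,\mu_k$, and let $0<\beta<\min\{\alpha,\beta_*(f)\}$. There are $\e_0,C,\gamma>0$ such that the following holds for every $C^{1+}$ map $g$ with $\e:=d_{C^1}(f,g)\le\e_0$.
\begin{enumerate}
\item The map $g$ is mostly contracting.
\item Let $\nu_1,\dots,\nu_l$ be its physical measures. There are pairwise disjoint non-empty sets $I_1,\dots,I_l\subset\{1,\dots,k\}$ such that
\begin{align}
W\big(\nu_j,\conv\{\mu_i:i\in I_j\}\big)&\le C(\e^{1/2}+\e^\beta),\label{mainW}\\
m\big(\B_f(\mu_i)\setminus\B_g(\nu_j)\big)&\le C\e^\gamma\qquad(i\in I_j).\label{mainB}
\end{align}
In particular $l\le k$.
\item If $l=k$ then, after renumbering,
\[
W(\mu_i,\nu_i)\le C(\e^{1/2}+\e^\beta),\qquad m\big(\B_f(\mu_i)\,\triangle\,\B_g(\nu_i)\big)\le C\e^\gamma .
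\]
\end{enumerate}
If $g$ is restricted to a bounded subset of $C^{1+\alpha}$, the term $\e^{1/2}$ may be omitted, with constants depending on that subset.
\end{thmB}

Apart from the last sentence, the constants depend neither on the H\"older exponent of $Dg$ nor on its H\"older constant. The estimate on basins answers Problem 3 of \cite{A}, with a rate. The qualitative answer for diffeomorphisms is in \cite{DVY}.

\begin{corC}
Give the space of $C^{1+}$ maps the $C^1$ topology. Then $MC$ is open. On an open and dense subset of $MC$, which contains all maps with a unique physical measure, the number of physical measures is locally constant, and the measures and their basins are H\"older continuous at every point.
\end{corC}

\begin{proof}
By upper semi-continuity, the maps that minimise the number of physical measures in a given open subset of $MC$ form an open set. Part 3 of Theorem B applies there.
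\end{proof}

\subsection{Optimality}

\begin{thmD}
For every $b>0$ there is a $C^\infty$ local diffeomorphism $f$ of the two-torus, mostly contracting on a trapping region, with $\beta_*(f)=b$ and a unique physical measure $\mu$, which has the following properties. Here $\nu_g$ is the physical measure of a nearby map $g$.
\begin{enumerate}
\item There is a $C^\infty$ family $g_\e$ with $g_0=f$ and $W(\mu,\nu_{g_\e})\ge\e^{b+o(1)}$ as $\e\downarrow0$.
\item There are $C^\infty$ maps $g_n\neq f$, converging to $f$ in the $C^1$ topology, such that $W(\mu,\nu_{g_n})\ge C^{-1}d_{C^1}(f,g_n)^{1/2}$.
\end{enumerate}
Hence the supremum of the H\"older exponents of $g\mapsto\nu_g$ at $f$, for the $C^1$ distance, is exactly $\min\{1/2,\beta_*(f)\}$.
\end{thmD}

\subsection{Remaining problems}

Theorem D proves optimality by examples, and we make no attempt to optimise $\gamma$.

\begin{prob}
Does the second conclusion of Theorem D hold at every smooth mostly contracting map with a unique physical measure?
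\end{prob}

\begin{prob}
What is the best exponent $\gamma$ in \eqref{mainB}?
\end{prob}

\subsection{Stochastic stability}

Theorem F of \cite{A} gives stochastic stability under $C^2$-small noise. We add a rate and require only that the noise be $C^1$-small. A probability $\mu_\e$ is \emph{stationary} for a distribution $\mathbb Q$ on $C^1(M,M)$ if $\mu_\e=\int g_*\mu_\e\,d\mathbb Q(g)$.

\begin{thmE}
Let $f$, $\mu_1,\dots,\mu_k$ and $\beta$ be as in Theorem B, and put $\Delta=\conv\{\mu_1,\dots,\mu_k\}$. There are $\e_0,C>0$ such that for $0<\e\le\e_0$ the following holds.
\begin{enumerate}
\item Let $g_1,g_2,\dots$ be $C^1$ maps with $d_{C^1}(f,g_n)\le\e$. For almost every $x\in U$, all accumulation points $\nu$ of $\frac1n\sum_{j<n}\delta_{g_j\circ\cdots\circ g_1(x)}$ satisfy $W(\nu,\Delta)\le C(\e^{1/2}+\e^\beta)$.
\item If $\mathbb Q$ is supported in the $C^1$ ball of radius $\e$ about $f$, then every absolutely continuous stationary probability $\mu_\e$ on $U$ satisfies $W(\mu_\e,\Delta)\le C(\e^{1/2}+\e^\beta)$.
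\end{enumerate}
\end{thmE}

When the transition probabilities are absolutely continuous, as in \cite{A}, so are all stationary measures.

\section{Toolbox}\label{toolbox}

In this section $f$ is any partially hyperbolic $C^{1+\alpha}$ map. For a function $\rho$ on a subset of Euclidean space and $\e\ge0$, set
\[
[\rho]_\e=\sup_{v\ne v'}\frac{|\rho(v)-\rho(v')|}{|v-v'|^\alpha+\e},\qquad[\rho]=[\rho]_0 .
\]
The seminorm $[\,\cdot\,]_\e$ measures the regularity that survives a perturbation of $C^1$ size $\e$.

\subsection{Charts and constants}\label{charts}

By the chain rule,
\[
B_nA_n^{-1}(x)=\sum_{j=1}^{n}D^cf^{n-j}(f^jx)\,(B_1A_1^{-1})(f^{j-1}x)\,A_{n-j}(f^jx)^{-1},
\]
which is bounded by \eqref{ph}. Shrink the metric along $E^c$ and approximate the result by a smooth metric. By \eqref{ph} and \eqref{slope}, the approximation changes $B_nA_n^{-1}$ by little, uniformly in $n$. So we may assume that $\|B_nA_n^{-1}\|\le1/10$ for all $n$.

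Let $\lambda\le1/20$ be a small positive number, depending only on $\dim M$ and $\alpha$; it is specified in the proof of Lemma \ref{step}. Take any $N$ for which the right side of \eqref{ph} is at most $\lambda/3$, and put $F=f^N$. Take any $\eta\in(0,1/2)$ and a positive Lipschitz function $a$ on $M$ with
\[
2\|D^cF\|+\eta\le a\le2\|D^cF\|+2\eta\quad\text{on }\overline U .
\]
An \emph{$\e$-perturbation} of $F$ is a composition $G$ of $N$ maps of class $C^1$, each within $C^1$ distance $\e$ of $f$. We always assume $0\le\e\le\e_0$.

We next choose a small scale $r<1$, and then a small $\e_0$. In this section and in Lemma \ref{trap}, $o(1)$ denotes a quantity that these two choices make as small as we wish. Constants $C>0$ and $\theta\in(0,1)$ may change from line to line. They do not depend on $\e$, on the perturbation, or on the number of iterates. We shall reduce $\e_0$ finitely many times.

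For $p\in\overline U$ let $\kappa_p(z)=\exp_p(rJ_pz)$, where $J_p:\R^u\times\R^c\to(E^c_p)^\perp\oplus E_p^c$ is an isometry respecting the factors. Let $\mathbf B$ be the closed ball of radius $20$ in $\R^{u+c}$, and put $a_p=\min_{\kappa_p(\mathbf B)}a$. We may assume that $G(\kappa_p(\mathbf B))\subset U$. Whenever this set meets $\kappa_q(\mathbf B)$, the maps $G_{pq}=\kappa_q^{-1}G\kappa_p$ and $F_{pq}=\kappa_q^{-1}F\kappa_p$ are defined on $\mathbf B$. By uniform continuity of $DF$ and $E^c$, the derivatives of both are
\begin{equation}\label{affine}
\begin{pmatrix}A&0\\B&D\end{pmatrix}+o(1)
\end{equation}
on $\mathbf B$, where the matrix represents $DF(p)$ in orthonormal bases adapted to the splitting. Thus
\begin{equation}\label{blocks}
\|A^{-1}\|\max\{1,a_p\}\le\lambda,\qquad\|BA^{-1}\|\le\tfrac1{10},\qquad a_p\ge2\|D\|+\tfrac\eta2 .
\end{equation}
In fixed charts, each factor $g$ of $G$ satisfies $|Dg(x)-Dg(y)|\le C(|x-y|^\alpha+\e)$. The chain rule gives
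\begin{equation}\label{close}
\|G_{pq}-F_{pq}\|_\infty\le C\e,\quad\|DG_{pq}-DF_{pq}\|_\infty\le C\e^\alpha,\quad[DG_{pq}]_\e\le C .
\end{equation}

Finally, fix a maximal $r$-separated set $Q\subset\overline U$ and smooth functions $\chi_q:M\to[0,1]$, $q\in Q$, with sum $1$ on $\overline U$, where $\chi_q$ is supported in the open ball of radius $2r$ about $q$.

\subsection{Carriers and their images}

We use a version of the standard pairs of \cite{D} and the carriers of \cite{A}.

\begin{defn}
A carrier $\Gamma=(p,h)$ consists of $p\in Q$ and a $C^1$ map $h:\DD(6)\to\R^c$ with $|h(0)|\le4$ and $\|Dh\|_\infty\le1$. We write $\Gamma(v)=\kappa_p(v,h(v))$. A density is a function $\rho:\R^u\to\R$ that vanishes outside $\DD(3)$ and has $[\rho]<\infty$. A pair $(\Gamma,\rho)$ defines the signed measure $\Gamma_*(\rho\,dv)$, denoted by the same symbol.
\end{defn}

Densities satisfy $\|\rho\|_\infty\le3[\rho]$ and, for every $\delta>0$, $\|\rho\|_\infty\le\delta[\rho]+C_\delta\|\rho\|_1$. We shall often use $\rho_0(v)=\max\{3-|v|,0\}$.

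Call $q\in Q$ a \emph{successor} of $\Gamma$ under $G$ if $d(G(\Gamma(v_0)),q)\le3r$ for some $v_0\in\DD(3)$. The number of successors is bounded.

\begin{lemma}\label{step}
Let $G$ be an $\e$-perturbation of $F$ and $(\Gamma,\rho)$ a pair, with $\Gamma=(p,h)$.
\begin{enumerate}
\item For each successor $q$ there are a carrier $\Gamma_q=(q,h_q)$ and a $C^1$ embedding $S_q:\DD(6)\to v_0+\DD(1)$, whose image contains $v_0$, such that
\[
G\circ\Gamma\circ S_q=\Gamma_q,\qquad\Lip S_q\le2\lambda/\max\{1,a_p\}.
\]
\item There is a constant $C_0$ such that $[Dh_q]_\e\le\frac12[Dh]_\e+C_0$.
\item The continuous functions $\rho_q=(\rho\circ S_q)\,|\det DS_q|\,(\chi_q\circ\Gamma_q)$ vanish outside $\DD(2)$ and satisfy $G_*(\Gamma,\rho)=\sum_q(\Gamma_q)_*(\rho_q\,dv)$ and $\sum_q\|\rho_q\|_1=\|\rho\|_1$. Moreover
\begin{equation}\label{LY}
\sum_q[\rho_q]_\e\le\tfrac14\max\{1,a_p\}^{-\alpha}[\rho]+C_1\|\rho\|_1,
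\end{equation}
where $C_1$ depends on $\Gamma$ only through an upper bound for $[Dh]_\e$.
\end{enumerate}
\end{lemma}

We call the $(\Gamma_q,\rho_q)$ the \emph{pieces} of $(\Gamma,\rho)$ under $G$.

\begin{proof}
Let $T(v)$ be the $\R^u$ component of $G_{pq}(v,h(v))$. By \eqref{affine}, $A^{-1}T$ differs from the identity by a map with Lipschitz constant $o(1)$. So $T$ is injective, its inverse is $2\|A^{-1}\|$-Lipschitz, and $T(v_0+\DD(1))$ contains the ball of radius $10$ about $T(v_0)$. That ball contains $\DD(6)$. Let $S_q=T^{-1}|_{\DD(6)}$, and let $h_q(w)$ be the $\R^c$ component of $G_{pq}(z)$, where $z=(S_qw,h(S_qw))$. Then
\begin{equation}\label{graph}
\begin{gathered}
Dh_q(w)=\Phi\big(DG_{pq}(z),Dh(S_qw)\big),\\
\Phi(L,P)=(L_{21}+L_{22}P)(L_{11}+L_{12}P)^{-1}.
\end{gathered}
\end{equation}
At the triangular matrix in \eqref{affine} we have $\Phi=BA^{-1}+DPA^{-1}$. Hence, for nearby $L$ and $\|P\|\le1$, the map $\Phi$ has norm at most $1/4$, is $C$-Lipschitz in $L$, and has Lipschitz constant
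\begin{equation}\label{LipP}
\|D\|\|A^{-1}\|+o(1)\le\min\{\tfrac12,a_p\}
\end{equation}
in $P$. In particular $|h_q(0)|\le3+\frac34$. This proves item 1, and item 2 follows from \eqref{close}.

The identities in item 3 follow by changing variables. The sets $S_q(\DD(1))\subset\DD(4)$ overlap with multiplicity bounded in terms of $\dim M$, because $v\in S_q(\DD(1))$ implies $d(G(\Gamma(v)),q)\le6r$. Also $|\det DS_q|$ is within a factor $2$ of $|\det A|^{-1}$. Thus $\sum_q\|\det DS_q\|_\infty\le C_M$, where $C_M$ depends only on $\dim M$. By \eqref{close}, the product $|\det DS_q|\,(\chi_q\circ\Gamma_q)$ has $[\,\cdot\,]_\e$ seminorm bounded in terms of $[Dh]_\e$. Consequently
\[
\sum_q[\rho_q]_\e\le C_M(2\lambda)^\alpha\max\{1,a_p\}^{-\alpha}[\rho]+C\|\rho\|_\infty .
\]
We require $C_M(2\lambda)^\alpha\le1/8$, and use $\|\rho\|_\infty\le\delta[\rho]+C_\delta\|\rho\|_1$ with $\delta$ small.
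\end{proof}

\subsection{Rough and smooth carriers}

Put $K=4C_0$, and call a carrier \emph{$\e$-rough} if $[Dh]_\e\le K$. By Lemma \ref{step}, this class is preserved by taking pieces, and any carrier with $[Dh]_\e<\infty$ enters it after finitely many steps.

\begin{lemma}\label{smoothing}
There is a constant $K_1\ge K$ such that the following holds for $0<\e\le\e_0$.
\begin{enumerate}
\item To each $\e$-rough carrier $\Gamma=(p,h)$ one can assign a carrier $\tilde\Gamma=(p,\tilde h)$ with $[D\tilde h]\le K_1$ and $\|h-\tilde h\|_{C^1}\le C\e$.
\item If $\rho\ge0$ is continuous and vanishes outside $\DD(2)$, there is a density $\hat\rho$ with $[\hat\rho]\le[\rho]_\e$ and $\rho\le\hat\rho\le\rho+\e[\rho]_\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\e^{1/\alpha}$ and let $\vartheta$ be a smooth probability density supported in $\DD(1)$. Define $\tilde h(v)=\int h((1-\delta)v+\delta w)\vartheta(w)\,dw$, and add a constant so that $\tilde h(0)=h(0)$. Then $\|D\tilde h\|_\infty\le1$ and $\|h-\tilde h\|_{C^1}\le C\e$. If $|v-v'|\ge\delta$, then $|D\tilde h(v)-D\tilde h(v')|\le2K|v-v'|^\alpha$. For closer points, differentiate the kernel to get $\|D^2\tilde h\|_\infty\le CK\e/\delta=CK\delta^{\alpha-1}$. This proves item 1.

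For item 2, put $L=[\rho]_\e$ and $\hat\rho(v)=\sup_{v'}(\rho(v')-L|v-v'|^\alpha)$. The inequalities are immediate. If $|v|\ge3$ and $|v'|\le2$, then
\[
\rho(v')\le L\big((2-|v'|)^\alpha+\e\big)\le L|v-v'|^\alpha,
\]
provided that $\e_0\le3^\alpha-2^\alpha$. So $\hat\rho$ vanishes outside $\DD(3)$.
\end{proof}

Call a carrier, or a pair on it, \emph{smooth} if $[Dh]\le K_1$. Pieces of smooth pairs under $F$ are smooth pairs. From now on $C_1$ is the constant in \eqref{LY} for the bound $K_1$. For two carriers in the same chart define
\[
d(\Gamma,\Gamma')=\|h-h'\|_\infty^\alpha+b_0\|Dh-Dh'\|_\infty,
\]
where $b_0>0$ is fixed in the next proof.

\begin{lemma}\label{compare}
Let $\Gamma=(p,h)$ be a carrier and $\Gamma'=(p,h')$ a smooth carrier. Let $(\Gamma_q,\rho_q)$ be the pieces of $(\Gamma,\rho)$ under $G$, and $(\Gamma_q',\rho_q')$ those of $(\Gamma',\rho)$ under $F$. For each common successor $q$,
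\begin{align}
|h_q(w)-h'_q(w)|&\le a_p|h(S_qw)-h'(S_qw)|+C\e,\label{c0}\\
d(\Gamma_q,\Gamma_q')&\le a_p^\alpha\,d(\Gamma,\Gamma')+C\e^\alpha,\label{c1}\\
\|\rho_q-\rho_q'\|_\infty&\le C[\rho]\big(d(\Gamma,\Gamma')+\e^\alpha\big).\label{c2}
\end{align}
If $d(\Gamma,\Gamma')$ and $\e$ are small, every $q$ that carries a non-zero piece of either pair is a common successor.
\end{lemma}

\begin{proof}
The last assertion holds because $\chi_q$ is supported within distance $2r$ of $q$. Put $v=S_qw$, $v'=S'_qw$, $z=(v,h(v))$, $z'=(v',h'(v'))$ and $\delta=|h(v)-h'(v)|$. Then $|z-z'|\le2|v-v'|+\delta$, and
\[
\big(0,h_q(w)-h_q'(w)\big)=\begin{pmatrix}A&0\\B&D\end{pmatrix}(z-z')+o(1)|z-z'|+O(\e).
\]
The first component gives $|v-v'|\le|A(v-v')|\le o(1)\delta+C\e$. By \eqref{blocks}, both $|B(v-v')|$ and $\|D\||v-v'|$ are at most $|A(v-v')|$. The second component therefore gives
\[
|h_q(w)-h_q'(w)|\le(\|D\|+o(1))\delta+C\e\le(a_p-\eta/4)\delta+C\e,
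\]
which proves \eqref{c0}. Let $d_0=\|h-h'\|_\infty$ and $d_1=\|Dh-Dh'\|_\infty$. We have $|z-z'|\le C(d_0+\e)$, so
\begin{align*}
|DG_{pq}(z)-DF_{pq}(z')|&\le C(d_0+\e)^\alpha,\\
|Dh(v)-Dh'(v')|&\le d_1+C(d_0+\e)^\alpha .
\end{align*}
Comparing the three factors of $\rho_q$ and $\rho_q'$ now gives \eqref{c2}. By \eqref{graph} and \eqref{LipP},
\[
d(\Gamma_q,\Gamma_q')\le\big((a_p-\eta/4)^\alpha+Cb_0\big)d_0^\alpha+b_0\min\{1,a_p\}d_1+C\e^\alpha .
\]
This implies \eqref{c1} when $b_0$ is small.
\end{proof}

We also need to pass from carriers to discs and to volume. For volume, let $\Gamma_{p,y}$ be the carrier with $h\equiv y$. The charts give
\begin{equation}\label{volume}
m|_U\le C\sum_{p\in Q}\int_{|y|\le2}(\Gamma_{p,y},\rho_0)\,dy .
\end{equation}
For a sequence $G_1,G_2,\dots$ of $\e$-perturbations, write $\mathbf G_n=G_n\circ\cdots\circ G_1$.

\begin{lemma}\label{cover}
Let $\Theta$ be a disc of slope at most $1/2$. Suppose that $\e>0$ or that $\Theta$ is $C^{1+\alpha}$. For all large $n$, the measure $(\mathbf G_n\circ\Theta)_*\Leb|_{\DD(1)}$ is dominated by a finite sum of pairs $(\Gamma,\rho_0)$ with $\Gamma$ $\e$-rough. If $\e=0$ and $\Theta\in\mathcal D_L$, the assumption on the slope may be dropped, the threshold for $n$ depends only on $L$, and the number of terms depends only on $L$ and $n$.
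\end{lemma}

\begin{proof}
Each point of the disc has coordinates of norm at most $1$ in some chart. Near that point the disc is a graph of slope at most $2/3$. Cutting off the nonlinear part of a sufficiently small piece of this graph extends it to a carrier with $[Dh]_\e<\infty$. Hence $\Theta_*\Leb|_{\DD(1)}$ is dominated by finitely many pairs $(\Gamma,\rho_0)$ on such carriers, with repetitions allowed. Each piece of such a pair is at most $C(\Gamma_q,\rho_0)$. Now iterate item 2 of Lemma \ref{step}. For $\Theta\in\mathcal D_L$, a bounded number of iterates brings the slope below $1/2$, by \eqref{slope}, and all the preceding choices are uniform.
\end{proof}

\subsection{Admissible measures}

A \emph{family} $\G$ is a finite collection of pairs $(\Gamma_j,\rho_j)$ with $\rho_j\ge0$. We identify it with the sum of the corresponding measures when no confusion can arise. Put $|\G|=\sum\|\rho_j\|_1$ and $[\G]=\sum[\rho_j]$. Fix $Z_0\ge\max\{2C_1,[\rho_0]/\|\rho_0\|_1\}$, and call $\G$ \emph{proper} if $[\G]\le Z_0|\G|$. For Lipschitz $\varphi$ we have
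\begin{equation}\label{mult}
[\rho\cdot\varphi\circ\Gamma]\le C\|\varphi\|_{\Lip}[\rho].
\end{equation}

Let $\K(Z)$ be the weak closure of the set of families of smooth pairs with $[\G]\le Z$. It is the closed convex hull of the set of smooth pairs with $\rho\ge0$ and $[\rho]\le Z$. That set is compact by the Arzel\`a--Ascoli theorem. So each $\mu\in\K(Z)$ has a representation
\begin{equation}\label{bary}
\mu=\int(\Gamma,\rho)\,d\mathbb P(\Gamma,\rho)
\end{equation}
with $\mathbb P$ a probability on that set.

Call $\mu$ \emph{admissible} if it is a probability in $\K(Z_0)$ supported in $\overline U$. These measures form a compact convex set $\A$, and we write $\A_F$ for the $F$-invariant ones. By \eqref{LY}, $F_*$ maps probabilities in $\K(Z)$ into $\K(Z/4+C_1)$. In particular it maps those in $\K(2Z_0)$ into $\A$, and all high iterates of a probability in any $\K(Z)$ lie in $\A$.

The argument for the next lemma comes from \cite{T,A}.

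\begin{lemma}\label{condition}
If $\mu\in\A_F$ and $E$ is an invariant set (mod $\mu$) of positive measure, then $\mu_E=\mu|_E/\mu(E)$ belongs to $\A_F$.
\end{lemma}

\begin{proof}
Approximate $\mu_E$ in total variation by probabilities $\varphi\mu$ with $\varphi\ge0$ Lipschitz. By \eqref{mult}, $F^n_*(\varphi\mu)\in\A$ for large $n$. The operator $F_*$ fixes $\mu_E$ and does not increase total variation. Hence $\mu_E$ lies in the closed set $\A$.
\end{proof}

\section{Spectral gap and finitude of physical measures}

From now on $f\in MC^\alpha$.

\subsection{Positivity of the critical exponent}

\begin{prop}\label{positive}
We have $\beta_*(f)>0$.
\end{prop}

\begin{proof}
Make any choice of the constants in Section \ref{charts}, and let $\mu\in\A_F$. Since $\lambda^c_+\le\lambda_+^c\circ F$, the set $E=\{\lambda_+^c\ge0\}$ is invariant mod $\mu$. If $\mu(E)>0$, then \eqref{bary} applied to $\mu_E$ gives a $C^{1+\alpha}$ disc almost all of whose points lie in $E$. This is excluded. So $\lambda_+^c<0$ $\mu$-almost everywhere.

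We claim that for some $n$ we have $\omega(\log\|D^cF^n\|)<0$ for all $\omega\in\A$. Otherwise choose $\omega_n\in\A$ violating this for each $n$. Cutting an orbit into blocks of length $i$, in each of the $i$ possible ways, gives
\[
\log\|D^cF^n\|\le\frac1i\sum_{j=0}^{n-i}\log\|D^cF^i\|\circ F^j+C(i).
\]
Let $\mu\in\A_F$ be an accumulation point of $\frac1n\sum_{j<n}F^j_*\omega_n$. The function $\log\|D^cF^i\|$ is upper semi-continuous and bounded above, so $\mu(\log\|D^cF^i\|)\ge0$ for every $i$. Kingman's theorem gives $\mu(\lambda^c_+)\ge0$, a contradiction.

Fix $n$ as in the claim. By monotone convergence and compactness of $\A$, there is a Lipschitz function $\varphi\ge\log\|D^cF^n\|$ with $\max_{\omega\in\A}\omega(\varphi)<0$. For small $t>0$ we then have $\omega(e^{t\varphi})\le\theta<1$ on $\A$. By \eqref{mult}, the normalisation of $e^{t\varphi}\omega$ lies in $\K(2Z_0)$, so its image under $F^n$ is admissible. By induction,
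\[
\int\prod_{j<i}e^{t\varphi}\circ F^{nj}\,d\omega\le\theta^i\qquad(\omega\in\A,\ i\ge1).
\]
Lemma \ref{cover} transfers this bound to $\mathcal D_L$. Thus Definition \ref{critical} holds with $n_0=nN$, $a_0=e^\varphi$ and $\beta=t$.
\end{proof}

We now fix $0<\beta<\min\{\alpha,\beta_*\}$ and make our final choice of constants. With $n_0,a_0,\theta_0$ as in Definition \ref{critical}, take $N$ to be a large multiple of $n_0$ with $3^\beta\theta_0^{N/n_0}<1$. Take $2\eta\le(\min a_0)^{N/n_0}$. Then $a\le3\prod_{j<N/n_0}a_0\circ f^{jn_0}$ on $\overline U$. For smooth $\Gamma$, the discs $v\mapsto F(\Gamma(3v))$ lie in a single $\mathcal D_L$. So every smooth pair satisfies
\begin{equation}\label{moment}
\int\prod_{j<n}a(F^jx)^\beta\,d(\Gamma,|\rho|)(x)\le C\theta^n[\rho].
\end{equation}

\subsection{The spectral gap}

The norms below are modelled on those of \cite{GL,DL}. The use of a fractional moment to obtain contraction is Le Page's method \cite{LP}; see \cite{BM} for its application to mostly contracting random maps.

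Put $s=\beta/\alpha\in(0,1)$. Consider complex-valued functions $\psi$ on the set of smooth pairs that are linear in $\rho$. Define
\begin{gather*}
|\psi|_w=\sup\frac{|\psi(\Gamma,\rho)|}{[\rho]},\qquad
\|\psi\|_u=\sup\frac{|\psi(\Gamma,\rho)|}{\|\rho\|_1^s[\rho]^{1-s}},\\
\|\psi\|_c=\sup\frac{|\psi(\Gamma,\rho)-\psi(\Gamma',\rho)|}{[\rho]\,d(\Gamma,\Gamma')^s},
\end{gather*}
where $\Gamma\neq\Gamma'$ lie in the same chart. Let $\E$ be the Banach space of those $\psi$ for which $\|\psi\|_u+\|\psi\|_c<\infty$. We have $|\psi|_w\le C\|\psi\|_u$. The smooth pairs with $[\rho]\le1$ form a compact set for $d+\|\cdot\|_1$. By the Arzel\`a--Ascoli theorem, the closed unit ball of $\E$ is therefore compact for $|\cdot|_w$.

A Lipschitz function $\varphi$ defines an element $(\Gamma,\rho)\mapsto\int\varphi\,d(\Gamma,\rho)$ of $\E$, of norm at most $C\|\varphi\|_{\Lip}$. The operator
\[
\T\psi(\Gamma,\rho)=\sum_q\psi(\Gamma_q,\rho_q),
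\]
with the sum over the pieces under $F$, sends $\varphi$ to $\varphi\circ F$.

\begin{lemma}\label{DF}
The operator $\T$ is bounded on $\E$, and $|\T^n\psi|_w\le C|\psi|_w$ for all $n$. For some $n$ and some equivalent norm, $\|\T^n\psi\|\le\frac12\|\psi\|+C|\psi|_w$.
\end{lemma}

\begin{proof}
The bound on the weak norm follows by iterating \eqref{LY}. H\"older's inequality and \eqref{LY} give
\[
|\T\psi(\Gamma,\rho)|\le\|\psi\|_u\|\rho\|_1^s\big(\tfrac14[\rho]+C_1\|\rho\|_1\big)^{1-s}.
\]
Use this when $C_1\|\rho\|_1\le\frac14[\rho]$, and use the weak norm otherwise. We get $\|\T\psi\|_u\le2^{s-1}\|\psi\|_u+C|\psi|_w$, and hence
\begin{equation}\label{DFu}
\|\T^n\psi\|_u\le2^{(s-1)n}\|\psi\|_u+C|\psi|_w .
\end{equation}

Index the pieces of generation $n$ of $(\Gamma,\rho)$ by words $\mathbf q=(q_1,\dots,q_n)$, and put $a_{\mathbf q}=a_pa_{q_1}\cdots a_{q_{n-1}}$. Let
\[
X_n=\sum_{\mathbf q}a_{\mathbf q}^\beta\|\rho_{\mathbf q}\|_1,\qquad Y_n=\sum_{\mathbf q}a_{\mathbf q}^\beta[\rho_{\mathbf q}].
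\]
We have $\|\rho_{\mathbf q}\|_1=\int\prod_{j=1}^n\chi_{q_j}\circ F^j\,d(\Gamma,|\rho|)$, and $a_q\le a$ on the support of $\chi_q$. So \eqref{moment} gives $X_n\le C\theta^n[\rho]$. As $\beta\le\alpha$, \eqref{LY} gives $Y_{n+1}\le\frac14Y_n+CX_n$. Therefore $Y_n\le C\theta^n[\rho]$.

Fix $n$, and suppose that $\delta=d(\Gamma,\Gamma')$ is small enough, depending on $n$. In one step,
\[
\T\psi(\Gamma,\rho)-\T\psi(\Gamma',\rho)=\sum_q\big(\psi(\Gamma_q,\rho_q)-\psi(\Gamma_q',\rho_q)\big)+\sum_q\psi(\Gamma_q',\rho_q-\rho_q').
\]
By \eqref{c2} and \eqref{LY}, the last sum has modulus at most $C\|\psi\|_u[\rho]\delta^s$. Repeat this $n$ times. Since $d(\Gamma_{\mathbf q},\Gamma'_{\mathbf q})^s\le a_{\mathbf q}^\beta\delta^s$ by \eqref{c1}, we obtain
\[
|\T^n\psi(\Gamma,\rho)-\T^n\psi(\Gamma',\rho)|\le\big(Y_n\|\psi\|_c+C(n)[\rho]\|\psi\|_u\big)\delta^s .
\]
For the remaining values of $\delta$ the same bound follows from the weak norm, after increasing $C(n)$. Thus
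\[
\|\T^n\psi\|_c\le C\theta^n\|\psi\|_c+C(n)\|\psi\|_u .
\]
Together with \eqref{DFu} this proves the lemma: take $n$ large, and then $\|\cdot\|=\|\cdot\|_u+b_1\|\cdot\|_c$ with $b_1>0$ small.
\end{proof}

\begin{thm}[Ionescu Tulcea and Marinescu \cite{ITM}]
Let $\E$ be a complex Banach space whose closed unit ball is compact for a second norm $|\cdot|_w$. Let $\T$ satisfy the conclusions of Lemma \ref{DF}. Then $\T=\sum_\zeta\zeta\,\Pi_\zeta+\mathcal R$, where $\zeta$ runs through finitely many numbers of modulus one, the $\Pi_\zeta$ are projections of finite rank, $\Pi_\zeta\Pi_{\zeta'}=0$ for $\zeta\ne\zeta'$, $\Pi_\zeta\mathcal R=\mathcal R\Pi_\zeta=0$, and $\|\mathcal R^n\|\le C\theta^n$.
\end{thm}

In particular $\Pi_\zeta=\lim\frac1n\sum_{j<n}\zeta^{-j}\T^j$. We write $\Pi=\Pi_1$. The operator $\mathrm{Id}-\T$ is invertible on $\ker\Pi$.

\subsection{Ergodic admissible measures}

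\begin{prop}\label{structure}
The set $\A_F$ is the convex hull of a finite set $\Sigma$ of $F$-ergodic measures. Moreover:
\begin{enumerate}
\item There are $e_\sigma\in\E$ such that $\Pi\varphi=\sum_{\sigma\in\Sigma}\sigma(\varphi)e_\sigma$ for Lipschitz $\varphi$. If $\rho\ge0$, the numbers $e_\sigma(\Gamma,\rho)$ are non-negative and have sum $\int\rho$.
\item Each $\supp\sigma$ contains a $0$-rough carrier almost all of whose points belong to $\B_F(\sigma)$.
\item The supports of the measures in $\Sigma$ are pairwise disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
For $\mu\in\A_F$, invariance and \eqref{bary} give $\mu(\varphi)=\int\Pi\varphi\,d\mathbb P$. So $\A_F$ spans a space of dimension at most the rank of $\Pi$. By Lemma \ref{condition}, the number of disjoint invariant sets of positive $\mu$-measure is bounded. Hence $\mu$ is a finite convex combination of ergodic elements of $\A_F$, and there are finitely many of these.

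For a smooth pair with $\rho\ge0$ and $\int\rho=1$, the Ces\`aro averages of its iterates accumulate in $\A_F$. Thus $\varphi\mapsto\Pi\varphi(\Gamma,\rho)$ is a convex combination of the $\sigma$. Item 1 follows with $e_\sigma=\Pi\varphi_\sigma$, where the Lipschitz function $\varphi_\sigma$ has integral $1$ for $\sigma$ and $0$ for the other elements of $\Sigma$.

Apply \eqref{bary} to $\sigma$. It gives a non-zero pair $(\Gamma,\rho)$ concentrated on $\supp\sigma\cap\B_F(\sigma)$. Take $x=\Gamma(v)$ in this set with $\rho(v)>0$, and choose $q_n$ with $\chi_{q_n}(F^nx)>0$. Let $\Gamma_n$ be the carrier given by the word $(q_1,\dots,q_n)$, so that $F^nx\in\Gamma_n(\DD(2))$. For large $n$ it is $0$-rough, and it is the image of a subset of $\{\rho>0\}$. This proves item 2.

Say that a smooth carrier has \emph{type $\sigma$} if $e_\sigma(\Gamma,\rho)=\int\rho$ for every density. This condition is closed, and a carrier has at most one type. The carriers $\Gamma_n$ have type $\sigma$ for large $n$, by dominated convergence. The orbit of $x$ accumulates on every point of $\supp\sigma$. So every such point lies in $\Gamma(\DD(2))$ for some $\Gamma$ of type $\sigma$.

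Suppose that $\Gamma$ has type $\sigma$, $y\in\Gamma(\DD(2))$ and $\chi_q(Fy)>0$. Then $S_q(\DD(6))\subset\DD(3)$, so every pair on $\Gamma_q$ is, as a measure, the image under $F$ of a pair on $\Gamma$. The Ces\`aro limits of the two pairs agree. Hence $\Gamma_q$ has type $\sigma$.

Now let $y\in\supp\sigma\cap\supp\sigma'$, and choose $q_n$ with $\chi_{q_n}(F^ny)>0$. We obtain carriers $(q_n,h_n)$ of type $\sigma$ and $(q_n,h_n')$ of type $\sigma'$, both passing through $F^ny$ at a parameter $v_n$. By \eqref{c0} and the bound on $\Lip S_q$, the quantity
\[
\sup_{v\neq v_n}\frac{|h_n(v)-h_n'(v)|}{|v-v_n|}\le2
\]
is multiplied by at most $2\lambda$ at each step. So the two sequences of carriers have a common $C^1$ accumulation point. It has both types, and therefore $\sigma=\sigma'$.
\end{proof}

For real Lipschitz $\varphi$ write $\bar\varphi=\max_{\sigma\in\Sigma}\sigma(\varphi)$. If $\varphi\ge0$ and $\rho\ge0$, the Ces\`aro formula gives $|\Pi_\zeta\varphi(\Gamma,\rho)|\le\Pi\varphi(\Gamma,\rho)\le\bar\varphi\int\rho$. Hence, for $\varphi\geq0$ and smooth $\Gamma$,
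\begin{equation}\label{decay}
\int\varphi\circ F^n\,d(\Gamma,\rho_0)\le C\big(\bar\varphi+\theta^n\|\varphi\|_{\Lip}\big).
\end{equation}
By \eqref{volume}, the same bound holds with $m|_U$ in place of $(\Gamma,\rho_0)$.

\subsection{Exponential moments under perturbation}

The next proposition is the central estimate of the paper. Its proof corrects the observable by a solution of the Poisson equation, as in Gordin's martingale method \cite{Go}.

\begin{prop}\label{key}
There are $t_0,C>0$ with the following property. Let $0<\e\le\e_0$, $0\le t\le t_0$ and $\|\varphi\|_{\Lip}\le1$. Let $G_1,G_2,\dots$ be $\e$-perturbations of $F$, and let $\G$ be a proper family on $\e$-rough carriers. Then the measure
\[
(\mathbf G_n)_*\Big(\exp\Big(t\sum_{j<n}\varphi\circ\mathbf G_j\Big)\,\G\Big)
\]
is dominated by a proper family on $\e$-rough carriers whose mass is at most
\[
3|\G|\exp\Big(n\big(t\bar\varphi+C(t^2+\e+t\e^\beta)\big)\Big).
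\]
\end{prop}

\begin{proof}
\emph{Step 1: domination.} Let $G$ be an $\e$-perturbation. For $(\Gamma,\rho)\in\G$ put $\rho^t=\rho\,e^{t\varphi\circ\Gamma}$. By \eqref{mult}, $[\rho^t-\rho]\le Ct[\rho]$. So the family $\G^t$ of the pairs $(\Gamma,\rho^t)$ satisfies $[\G^t]\le2Z_0|\G^t|$ if $t_0$ is small. Take the pieces $(\Gamma_q,\rho_q)$ of its members under $G$, and replace each $\rho_q$ by the majorant $\hat\rho_q$ of Lemma \ref{smoothing}. The resulting family $\G^+$ has $\e$-rough carriers and dominates $G_*(e^{t\varphi}\G)$. By \eqref{LY},
\[
[\G^+]\le\sum[\rho_q]_\e\le(Z_0/2+C_1)|\G^t|\le Z_0|\G^+|,
\]
so $\G^+$ is proper. The majorants add mass at most $C\e|\G|$. Thus
\begin{equation}\label{mass}
|\G^+|\le|\G|+t\int\varphi\,d\G+C(t^2+\e)|\G| .
\end{equation}

\emph{Step 2: the corrector.} Let $\psi\in\ker\Pi$ solve
\begin{equation}\label{poisson}
\psi-\T\psi=\varphi-\Pi\varphi .
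\end{equation}
It is real-valued and $\|\psi\|\le C$. For any $\xi\in\E$ and any family on $\e$-rough carriers, put $\xi\langle\G\rangle=\sum_{(\Gamma,\rho)\in\G}\xi(\tilde\Gamma,\rho)$, with $\tilde\Gamma$ from Lemma \ref{smoothing}. We claim that
\begin{equation}\label{corrector}
\big|\psi\langle\G^+\rangle-(\T\psi)\langle\G\rangle\big|\le C(t+\e^\beta)|\G| .
\end{equation}
Fix $(\Gamma,\rho)\in\G$, and let $(\Gamma_q',\rho_q')$ be the pieces of $(\tilde\Gamma,\rho^t)$ under $F$. By Lemmas \ref{smoothing} and \ref{compare}, only common successors contribute, and for them
\[
d(\widetilde{\Gamma_q},\Gamma_q')\le C\e^\alpha,\qquad\|\hat\rho_q-\rho_q'\|_1\le C\e^\alpha[\rho],\qquad[\hat\rho_q]+[\rho_q']\le C[\rho].
\]
Since $\alpha s=\beta$, the two seminorms of $\psi$ give
\[
\Big|\sum_q\psi(\widetilde{\Gamma_q},\hat\rho_q)-\T\psi(\tilde\Gamma,\rho^t)\Big|\le C\e^\beta[\rho].
\]
Also $|\T\psi(\tilde\Gamma,\rho^t-\rho)|\le Ct[\rho]$. Summing over the proper family $\G$ proves \eqref{corrector}.

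\emph{Step 3: growth of the corrected mass.} Put $V(\G)=|\G|+t\psi\langle\G\rangle$. For proper families $V(\G)=(1+O(t))|\G|$, and we may assume $\frac12|\G|\le V(\G)\le\frac32|\G|$. We have $\int\varphi\,d\G=\varphi\langle\G\rangle+O(\e)|\G|$. Write $\delta=t^2+\e+t\e^\beta$. Then \eqref{mass}, \eqref{corrector} and \eqref{poisson} yield
\begin{align*}
V(\G^+)&\le|\G|+t(\varphi+\T\psi)\langle\G\rangle+C\delta|\G|\\
&=V(\G)+t(\Pi\varphi)\langle\G\rangle+C\delta|\G| .
\end{align*}
By Proposition \ref{structure}, $(\Pi\varphi)\langle\G\rangle\le\bar\varphi|\G|$. Hence $V(\G^+)\le(1+t\bar\varphi+C\delta)V(\G)$. Apply this successively to $G_1,\dots,G_n$.
\end{proof}

\begin{cor}\label{ae}
Let $0<\e\le\e_0$, let $G_1,G_2,\dots$ be $\e$-perturbations, and let $\varphi$ be Lipschitz. Then
\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\varphi(\mathbf G_jx)\le\bar\varphi+C\|\varphi\|_{\Lip}(\e^{1/2}+\e^\beta)
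\]
for $m$-almost every $x\in U$, and for almost every $x$ in any disc of slope at most $1/2$.
\end{cor}

\begin{proof}
Assume $\|\varphi\|_{\Lip}=1$ and let $\Gamma$ be $\e$-rough. By Proposition \ref{key}, Markov's inequality and the Borel--Cantelli lemma, the upper limit is at most $\bar\varphi+C(t+\e/t+\e^\beta)$ at $(\Gamma,\rho_0)$-almost every point. Take $t=\e^{1/2}$. Now use \eqref{volume}, or Lemma \ref{cover} together with a shift of the sequence $(G_n)$.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}

We proved that $\beta_*>0$ in Proposition \ref{positive}. Choose open neighbourhoods $O_\sigma$ of the sets $\supp\sigma$, with disjoint closures, such that $F(O_\sigma)\cap O_{\sigma'}=\emptyset$ for $\sigma\ne\sigma'$. Apply \eqref{decay} to the distance $\varphi$ from $\bigcup\supp\sigma$. It shows that $\sum_n\varphi\circ F^n$ is finite $(\Gamma,\rho_0)$-almost everywhere, for each smooth $\Gamma$. So almost every orbit converges to a single $\supp\sigma$. It also gives an estimate needed later:
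\begin{equation}\label{escape}
m\Big\{x\in U:\ F^jx\notin\bigcup_\sigma O_\sigma\text{ for some }j\ge n\Big\}\le C\theta^n .
\end{equation}

The map $F$ is an $\e$-perturbation of itself for every $\e>0$, and every disc has an iterate of slope at most $1/2$. Apply Corollary \ref{ae} to a sequence $\e\to0$ and a countable uniformly dense set of Lipschitz functions. For almost every point of a disc, each accumulation point $\nu$ of the empirical measures of $F$ then satisfies $\nu(\varphi)\le\bar\varphi$ for all $\varphi$. By the Hahn--Banach theorem, $\nu\in\conv\Sigma$. If the orbit converges to $\supp\sigma$, this forces $\nu=\sigma$. Thus $\bigcup_\sigma\B_F(\sigma)$ has full measure in every $C^{1+\alpha}$ disc, by Lemma \ref{cover}, and hence in $U$.

It follows that $e_\sigma(\Gamma,\rho_0)=(\Gamma,\rho_0)(\B_F(\sigma))$ for smooth carriers contained in $U$. This number is positive for the carrier $(p,h)$ in item 2 of Proposition \ref{structure}. By continuity it is positive for the nearby translates $(p,h+y)$. Fubini's theorem gives $m(\B_F(\sigma))>0$.

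The image of that carrier under $f$ is a disc almost all of whose points lie in $\B_F(f_*\sigma)$. So $f_*\sigma\in\Sigma$, and $f_*$ permutes $\Sigma$. Let $\mu_1,\dots,\mu_k$ be the averages over the cycles of this permutation. Their supports are disjoint, and $\B_f(\mu_i)$ contains $\B_F(\sigma)$ for each $\sigma$ in the corresponding cycle. Hence they are exactly the physical measures of $f$. \qed

\medskip
The proof also shows that the support of each physical measure contains a disc passing through a point of its basin.

\section{Robustness and statistical stability}\label{stability}

Let $g$ be as in Theorem B, with $\e>0$, and put $G=g^N$. Charts, carriers and slopes continue to be those of $f$.

\subsection{Central contraction for the perturbed map}

By \eqref{moment}, \eqref{bary} and Jensen's inequality,
\begin{equation}\label{loga}
\sigma(\log a)<0\qquad\text{for every }\sigma\in\Sigma .
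\end{equation}

\begin{proof}[Proof of Theorem B, part 1]
For small $\e_0$ the map $g$ is partially hyperbolic, and its central derivative satisfies $\|D^cG\|\le a$ on $\overline U$. Consider a $C^1$ disc transverse to the central bundle of $g$. By \eqref{slope} applied to $g$, the iterates of its tangent planes approach the iterates of the planes of slope zero. The latter have slope at most $1/4$, by the estimate on $\Phi$ in Lemma \ref{step}. So all high iterates of the disc under $G$ have slope at most $1/2$. By \eqref{loga} and Corollary \ref{ae} with $\varphi=\log a$, the central exponent of $g$ is negative at almost every point of the disc.
\end{proof}

Theorem A therefore applies to $g$. We shall use only its qualitative conclusions, since the constants in its proof are not uniform in $g$.

Next apply Proposition \ref{key} to $\log a/\|\log a\|_{\Lip}$. By \eqref{loga}, the exponent there is negative if we fix $t>0$ small and then reduce $\e_0$. Put $t_1=t/\|\log a\|_{\Lip}$ and
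\[
R(x)=\sum_{n\ge0}\prod_{j<n}a(G^jx)^{t_1}.
\]
There is $C_2\ge1$, independent of $g$, such that
\begin{equation}\label{R}
\int R\,d\G\le C_2|\G|,\qquad\int_UR\circ G^n\,dm\le Ce^{C\e n}.
\end{equation}
The first inequality holds for all proper families on $\e$-rough carriers. The second follows from the first, \eqref{volume}, and Proposition \ref{key} with $t=0$.

\subsection{Attraction towards the supports}

\begin{lemma}\label{trap}
Let $\nu$ be a physical measure of $g$, and put $\phi=d(\cdot,\supp\nu)$. If $\phi(y)\le r$, then $\phi(Gy)\le a(y)\phi(y)$. Consequently, if $R(y)<\infty$ and $\phi(y)R(y)^{1/t_1}\le r$, then $\phi(G^ny)\to0$.
\end{lemma}

\begin{proof}
A \emph{plaque} of radius $\varrho\le1$ at $x\in\overline U$ is the image under $\kappa_x$ of the graph of a $1$-Lipschitz map $h:\DD(\varrho)\to\R^c$ with $h(0)=0$. As in Lemma \ref{step}, it follows from \eqref{affine} and \eqref{blocks} that the image of such a plaque under $G$ contains a plaque of radius $\min\{1,2\varrho\}$ at $Gx$.

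By the last remark of Section \ref{proofA}, $\supp\nu$ contains a disc through a point $x_0\in\B_g(\nu)$. High $G$-iterates of this disc, and of its first $N-1$ images under $g$, have slope at most $1/2$. Hence $\supp\nu$ contains a plaque of radius $1$ at $g^nx_0$ for all large $n$. These points accumulate everywhere in $\supp\nu$. By the Arzel\`a--Ascoli theorem, $\supp\nu$ contains a plaque of radius $1$ at each of its points.

Let $x\in\supp\nu$ be nearest to $y$, let $h$ define such a plaque at $x$, and write $y=\kappa_x(v,w)$. The point $y'=\kappa_x(v,h(v))$ lies in $\supp\nu$, and $r|w-h(v)|\le\sqrt2\,\phi(y)$. By \eqref{affine} and \eqref{blocks},
\[
\phi(Gy)\le d(Gy,Gy')\le\big(\|D^cF(x)\|+o(1)\big)\sqrt2\,\phi(y)\le a(y)\phi(y).
\]
The last assertion follows by induction, because the products $\prod_{j<n}a(G^jy)$ are at most $R(y)^{1/t_1}$ and tend to zero.
\end{proof}

\subsection{The physical measures}\label{measures}

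We first prove part 1 of Theorem E, which locates the physical measures of $g$ near $\Delta$.

\begin{proof}[Proof of Theorem E, part 1]
Group the maps $g_n$ into blocks of length $N$. Let $\mathcal L$ be the compact convex set of $1$-Lipschitz functions vanishing at a fixed point of $M$. For $\varphi\in\mathcal L$ put $\varphi_N=\frac1N\sum_{j<N}\varphi\circ f^j$. The average of $\varphi$ along a block differs by at most $C\e$ from the value of $\varphi_N$ at its initial point. Moreover $\|\varphi_N\|_{\Lip}\le C$ and $\overline{\varphi_N}=\max_i\mu_i(\varphi)$. Apply Corollary \ref{ae} to $\varphi_N$, for $\varphi$ in a countable dense subset of $\mathcal L$. For almost every $x$ and all accumulation points $\nu$, we get
\[
\max_{\varphi\in\mathcal L}\min_{\mu\in\Delta}\big(\nu(\varphi)-\mu(\varphi)\big)\le C(\e^{1/2}+\e^\beta).
\]
By the minimax theorem, the left side equals $W(\nu,\Delta)$.
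\end{proof}

\begin{proof}[Proof of \eqref{mainW}]
Put $\delta_0=rC_2^{-1/t_1}\le r$ and
\[
I_j=\{i:\ d(x,\supp\nu_j)\le\delta_0\text{ for all }x\in\supp\mu_i\}.
\]
The set $\supp\mu_i$ contains a $0$-rough carrier. By \eqref{R}, it contains a point $y$ with $R(y)\le C_2$. If $i\in I_j$, Lemma \ref{trap} shows that the $G$-orbit of $y$ converges to $\supp\nu_j$. The supports of the $\nu_j$ are disjoint, so the sets $I_j$ are disjoint.

By part 1 of Theorem E, there is a convex combination $\sum_iw_i\mu_i$ within distance $C(\e^{1/2}+\e^\beta)$ of $\nu_j$. Let $i\notin I_j$, and choose $x\in\supp\mu_i$ with $d(x,\supp\nu_j)>\delta_0$. The $1$-Lipschitz function $\varphi_x=\max\{\delta_0-d(x,\cdot),0\}$ vanishes on $\supp\nu_j$. On the other hand, $\mu_i(\varphi_x)$ is a positive continuous function of $x\in\supp\mu_i$, so it is bounded below independently of $g$. Hence $w_i\le C(\e^{1/2}+\e^\beta)$. For small $\e_0$ this shows that $I_j\ne\emptyset$. Discarding the indices outside $I_j$ and normalising proves \eqref{mainW}.
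\end{proof}

\subsection{The basins}

\begin{proof}[Proof of \eqref{mainB}]
Let $i\in I_j$ and $\phi=d(\cdot,\supp\nu_j)$. Let $\sigma\in\Sigma$ belong to the cycle of $\mu_i$. It suffices to estimate $m(\B_F(\sigma)\setminus\B_g(\nu_j))$.

On the $F$-invariant set $\supp\sigma$ we have $\phi\le r<1$. So Lemma \ref{trap} gives $\phi\circ F\le a\phi+C\e$ there. Iterating and taking the power $\beta<1$, we find
\[
\phi(F^nx)^\beta\le\prod_{0\le l'<n}a(F^{l'}x)^\beta+C\e^\beta\sum_{n'=1}^{n}\ \prod_{n'\le l'<n}a(F^{l'}x)^\beta .
\]
Integrate against $\sigma$, use invariance, \eqref{bary} and \eqref{moment}, and let $n\to\infty$. This gives $\sigma(\phi)\le\sigma(\phi^\beta)\le C\e^\beta$.

Fix a Lipschitz function $\chi:M\to[0,1]$ that equals $1$ on $O_\sigma$ and $0$ on the other $O_{\sigma'}$. A point of $\B_F(\sigma)$ outside the set in \eqref{escape} remains in $O_\sigma$ from time $n$ on. Applying \eqref{decay} to $\chi\phi$, we obtain
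\[
\int_{\B_F(\sigma)}\phi\circ F^n\,dm\le C(\e^\beta+\theta^n).
\]
There is a constant $L>1$ such that $d(F^nx,G^nx)\le L^n\e$ for all $x$ and $n$. Take $n=\lfloor\log(1/\e)/(2\log L)\rfloor$. For some $\gamma_1>0$ independent of $g$, we get
\[
\int_{\B_F(\sigma)}\phi\circ G^n\,dm\le C\e^{2\gamma_1}.
\]
Since $\e n$ is bounded, \eqref{R} gives $\int_UR\circ G^n\,dm\le C$. By Markov's inequality, all $x\in\B_F(\sigma)$ outside a set of measure $C(\e^{\gamma_1}+\e^{\gamma_1t_1})$ satisfy
\[
\phi(G^nx)\le\e^{\gamma_1}\qquad\text{and}\qquad R(G^nx)^{1/t_1}\le r\e^{-\gamma_1}.
\]
By Lemma \ref{trap}, their orbits converge to $\supp\nu_j$. Almost all of them lie in the basin of some physical measure of $g$, and disjointness of the supports identifies it as $\nu_j$. This proves \eqref{mainB} with $\gamma=\gamma_1\min\{1,t_1\}$.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
If $l=k$, each $I_j$ is a singleton. The basins of $f$ and those of $g$ are two partitions of $U$ modulo null sets. So part 3 follows from part 2.

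Finally, let $g$ range over a bounded subset of $C^{1+\alpha}$. Then $[DG_{pq}]\le C$, and Lemma \ref{step} holds with $[\,\cdot\,]$ in place of $[\,\cdot\,]_\e$ and larger constants. Define $K$, $K_1$, $Z_0$ and $\E$ using these constants. For families on $0$-rough carriers, the proof of Proposition \ref{key} now works with $\tilde\Gamma=\Gamma$ and $\hat\rho_q=\rho_q$. No mass is added, so the term $\e$ disappears from \eqref{mass} and from the conclusion. Taking $t=\e^\beta$ and using \eqref{volume} gives Corollary \ref{ae}, for $m$-almost every point, without the term $\e^{1/2}$. The arguments of Section \ref{measures} then give \eqref{mainW} without that term.
\end{proof}

\section{Optimality of the exponents}

Let $T(x)=2x$ on $\mathbb T=\R/\mathbb Z$, let $\mathsf P$ denote its topological pressure, and put $\varphi(x)=\cos2\pi x$. We use the following standard facts \cite{PP,W}.
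\begin{itemize}
\item A smooth potential $\psi$ has a unique equilibrium state. It is ergodic, and it is equivalent to a non-atomic probability of full support with respect to which $T$ has Jacobian $e^{\mathsf P(\psi)-\psi}$.
\item For smooth $\psi$, the integral $\int\exp(\sum_{j<n}\psi\circ T^j)\,dx$ is comparable to $e^{n(\mathsf P(\psi)-\log2)}$.
\item The function $t\mapsto\mathsf P(t\varphi)=\log2+t^2/4+O(t^3)$ is analytic and strictly convex. Its derivative is the integral of $\varphi$ for the equilibrium state of $t\varphi$.
\item The subgradients of the convex function $\mathsf P$ at a continuous potential are its equilibrium states.
\end{itemize}

Given $b>0$, define
\[
\phi=\tfrac12\varphi-b^{-1}\big(\mathsf P(b\varphi/2)-\log2\big),\qquad\Psi(t)=\mathsf P(t\phi)-\log2 .
\]
Then $\Psi$ is strictly convex and $\Psi(0)=\Psi(b)=0$. Also $\int\phi\,dx<0$ and $\phi<1/2<\log2$. Write $\phi_n=\sum_{j<n}\phi\circ T^j$. On $M=\mathbb T\times\R/20\mathbb Z$ take $U=\mathbb T\times(-5,5)$ and
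\[
f(x,y)=\big(2x,\ e^{\phi(x)}\arctan y\big)\qquad\text{on }\overline U .
\]
Extend the fibre maps smoothly to diffeomorphisms of the circle. The vertical direction is central, and $|D^cf^n|\le e^{\phi_n}$, with equality on the invariant circle $y=0$. So $f$ is partially hyperbolic and mostly contracting. The choice $a_0=e^\phi$ gives $\beta_*(f)\ge b$, and a disc covering the invariant circle gives $\beta_*(f)\le b$. Orbits satisfy $|y_n|\le e^{\phi_n(x)}|y_0|$. Hence the only physical measure is $\mu=\Leb\times\delta_0$. By Theorem B, nearby maps also have only one.

\begin{proof}[Proof of Theorem D, part 1]
Let $g_\e=f+(0,\e)$ and $\nu=\nu_{g_\e}$. The part of $U$ where $y>0$ is forward invariant. So $\nu$ is supported in $\{y\ge\e\}$, and it projects to Lebesgue measure on $\mathbb T$. Since $\arctan y\ge ye^{-y}$ for $y\ge0$, orbits in its support satisfy
\[
y_n\ge\e\exp\Big(\phi_n(x)-\sum_{j<n}y_j\Big).
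\]
If $\phi_n(x)\ge\log(1/\e)$, it follows that $\sum_{j\le n}y_j\ge1/e$. By invariance,
\[
W(\mu,\nu)\ge\int y\,d\nu\ge\frac{\Leb\{\phi_n\ge\log(1/\e)\}}{e\,(n+1)} .
\]
Put $v=\Psi'(b)>0$ and $n=\lceil v^{-1}\log(1/\e)\rceil$. The G\"artner--Ellis lower bound \cite{DZ} gives
\[
\Leb\{\phi_n\ge nv\}\ge e^{-n(bv-\Psi(b))+o(n)}=\e^{b+o(1)}.\qedhere
\]
\end{proof}

For part 2 we use Israel's method \cite{I} of realising a given ergodic measure as an equilibrium state. It rests on the following case of the Br\o ndsted--Rockafellar theorem \cite{BR}. If $\mathcal F$ is a continuous convex function on a Banach space and $\mathcal F(0)\le\inf\mathcal F+\delta^2$, then $\mathcal F$ has a subgradient of norm at most $1$ at some point of norm at most $\delta^2$.

\begin{proof}[Proof of Theorem D, part 2]
For small $\delta>0$ let $\omega$ be the equilibrium state of $\delta\varphi$. Then $\omega(\varphi)=\delta/2+O(\delta^2)$, and the entropy of $\omega$ is at least $\log2-\delta^2$. Apply the theorem just quoted to $\mathcal F(\psi)=\mathsf P(\psi)-\omega(\psi)$ on $C^0(\mathbb T)$. We obtain $\psi$ with $\|\psi\|_\infty\le\delta^2$ that has an equilibrium state within distance $1$ of $\omega$ in the dual norm. Mutually singular probabilities are at distance $2$. So the ergodic measure $\omega$ has positive weight in the ergodic decomposition of that state, and is itself an equilibrium state of $\psi$.

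Choose a smooth $\psi'$ with $\|\psi'-\psi-\delta^2\varphi\|_\infty\le\delta^4$, and let $\omega'$ be its equilibrium state. Adding the variational inequalities for $\psi$ and $\psi'$ gives $\omega'(\psi'-\psi)\ge\omega(\psi'-\psi)$. Hence
\[
\omega'(\varphi)\ge\omega(\varphi)-2\delta^2\ge\delta/2-C\delta^2 .
\]
Let $\zeta$ be the probability equivalent to $\omega'$ with Jacobian $e^{\mathsf P(\psi')-\psi'}=2+O(\delta^2)$. Put $H(x)=\zeta([0,x])$ and $T_\delta=H\circ T\circ H^{-1}$. Dyadic intervals of generation $n$ have $\zeta$-measure at least $3^{-n}$, so $H^{-1}$ is H\"older. The map $T_\delta$ fixes $0$ and has derivative $e^{\mathsf P(\psi')-\psi'}\circ H^{-1}$. It is therefore $C^{1+}$, and $d_{C^1}(T,T_\delta)\le C\delta^2$. The lift of $H$ satisfies $H(2x)=2H(x)+O(\delta^2)$, so $\|H-\mathrm{id}\|_\infty\le C\delta^2$.

The measure $H_*\omega'$ is ergodic for $T_\delta$ and equivalent to Lebesgue measure, and $H_*\omega'(\varphi)\ge\delta/2-C\delta^2$. Let $g$ be obtained from $f$ by replacing the first coordinate $T(x)$ with $T_\delta(x)$. Then $\nu_g$ projects to $H_*\omega'$. Since $\int\varphi\,dx=0$, we get
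\[
d_{C^1}(f,g)\le C\delta^2,\qquad W(\mu,\nu_g)\ge C^{-1}\delta .
\]
By Theorem B applied at $g$, both inequalities persist, with a larger $C$, for $C^\infty$ maps sufficiently $C^1$ close to $g$. Now let $\delta\to0$.
\end{proof}

\section{Stochastic stability}

Part 1 of Theorem E was proved in Section \ref{measures}. It remains to pass from individual sequences of maps to stationary measures.

\begin{proof}[Proof of Theorem E, part 2]
The measure $\mathbb Q^{\mathbb N}\times\mu_\e$ is invariant under the skew product
\[
\big((g_1,g_2,\dots),x\big)\mapsto\big((g_2,g_3,\dots),g_1(x)\big).
\]
By Birkhoff's theorem, the empirical measures of almost every random orbit converge, and the average of their limits is $\mu_\e$. Since $\mu_\e\ll m$, part 1 and Fubini's theorem show that almost every limit belongs to
\[
\{\nu:\ W(\nu,\Delta)\le C(\e^{1/2}+\e^\beta)\}.
\]
This set is closed and convex, so it contains $\mu_\e$.
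\end{proof}

\begin{thebibliography}{DVY}

\bibitem[A]{A} M. Andersson, \emph{Robust ergodic properties in partially hyperbolic dynamics}, Trans. Amer. Math. Soc. 362 (2010); arXiv:0810.2048.

\bibitem[BM]{BM} P. G. Barrientos, D. Malicet, \emph{Mostly contracting random maps}, arXiv:2412.03729.

\bibitem[BR]{BR} A. Br\o ndsted, R. T. Rockafellar, \emph{On the subdifferentiability of convex functions}, Proc. Amer. Math. Soc. 16 (1965).

\bibitem[BV]{BV} C. Bonatti, M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly contracting}, Israel J. Math. 115 (2000).

\bibitem[CYZ]{CYZ} S. Crovisier, D. Yang, J. Zhang, \emph{Empirical measures of partially hyperbolic attractors}, Comm. Math. Phys. 375 (2020).

\bibitem[D]{D} D. Dolgopyat, \emph{On dynamics of mostly contracting diffeomorphisms}, Comm. Math. Phys. 213 (2000).

\bibitem[DL]{DL} M. Demers, C. Liverani, \emph{Stability of statistical properties in two-dimensional piecewise hyperbolic maps}, Trans. Amer. Math. Soc. 360 (2008).

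\bibitem[DVY]{DVY} D. Dolgopyat, M. Viana, J. Yang, \emph{Geometric and measure-theoretical structures of maps with mostly contracting center}, Comm. Math. Phys. 341 (2016); arXiv:1410.6308.

\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem[GL]{GL} S. Gou\"ezel, C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[Go]{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969).

\bibitem[HYY]{HYY} Y. Hua, F. Yang, J. Yang, \emph{A new criterion of physical measures for partially hyperbolic diffeomorphisms}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[I]{I} R. B. Israel, \emph{Convexity in the Theory of Lattice Gases}, Princeton University Press, 1979.

\bibitem[ITM]{ITM} C. T. Ionescu Tulcea, G. Marinescu, \emph{Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues}, Ann. of Math. 52 (1950).

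\bibitem[Ka]{Ka} S. Kadyrov, \emph{Effective uniqueness of Parry measure and exceptional sets in ergodic theory}, Monatsh. Math. 178 (2015).

\bibitem[LP]{LP} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in Lecture Notes in Math. 928, Springer, 1982.

\bibitem[MC]{MC} Z. Mi, Y. Cao, \emph{Statistical stability for diffeomorphisms with mostly expanding and mostly contracting centers}, arXiv:2003.04512.

\bibitem[PP]{PP} W. Parry, M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem[RS]{RS} R. R\"uhr, O. Sarig, \emph{Effective intrinsic ergodicity for countable state Markov shifts}, Israel J. Math. 251 (2022); arXiv:2112.01186.

\bibitem[T]{T} M. Tsujii, \emph{Physical measures for partially hyperbolic surface endomorphisms}, Acta Math. 194 (2005).

\bibitem[VY]{VY} M. Viana, J. Yang, \emph{Physical measures and absolute continuity for one-dimensional center direction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).

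\bibitem[W]{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem[Y]{Y} J. Yang, \emph{Entropy along expanding foliations}, Adv. Math. 389 (2021); arXiv:1601.05504.

\bibitem[Z]{Z} Z. Zhang, \emph{On the smooth dependence of SRB measures for partially hyperbolic systems}, Comm. Math. Phys. 358 (2018); arXiv:1701.05253.

\end{thebibliography}

\end{document}
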